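\documentclass[aip,cha,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\thi}{\theta_i}
\newcommand{\thr}{\theta_r}

\begin{document}

\title{The reflection law of resonantly drifting spiral waves: sharp bounds, binding and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resonantly forced spiral wave leaves a boundary at an angle that hardly depends on its angle of arrival. This plateau has been found numerically, but has been derived only for an exactly exponential boundary interaction. Here the response-function equations of motion are analyzed for general interactions, of both small-core and large-core type. We prove that the reflected angle increases strictly with the incident angle, and that its slope obeys an explicit exponential bound that is sharp up to a constant factor. We locate the plateau and give a criterion for whether it rises or falls with forcing amplitude. Interactions with oscillating tails bind the spiral in infinitely many windows of incident angle. For interactions that turn the spiral one way, a single reflection curve determines the interaction profile. Consequences for square domains are given.
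\end{abstract}

\maketitle

\begin{quotation}
The core of a spiral wave moves like a particle. Under resonant forcing it travels in a straight line until it meets a boundary, and it departs with almost no memory of how it arrived. We prove that this loss of memory follows from the equations of motion of the core, and we find how strong it is. We also show what the remaining memory reveals about the boundary, and how reflection can fail near grazing incidence.
\end{quotation}

\section{Introduction}

A spiral wave in an excitable medium responds only to perturbations near its core~\cite{BB03}. Forcing the medium at the rotation frequency makes the core drift along a straight line~\cite{Agladze,BBBF10}, and a boundary can turn it back. Langham and Barkley~\cite{LB13} measured the reflected angle $\thr$ against the incident angle $\thi$ in simulations. Their main finding was that $\thr$ is almost constant over a wide range of $\thi$. They also found opposite trends with forcing amplitude for small and large cores, trajectories that glance off or bind to the boundary, and square orbits in a box.

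Two theories address these findings. Biktashev and Holden~\cite{BH93,BH95} assumed that the normal drift and the frequency shift caused by the boundary decay exponentially. Their model is solvable and has a plateau. However, its reflection law does not depend on forcing amplitude, and it does not describe large cores~\cite{LB13}. Langham, Biktasheva and Barkley~\cite{LBB14} removed the exponential assumption by using response functions, and integrated the resulting equations numerically. They explained qualitatively that the plateau arises when the phase turns slowly compared with the motion normal to the boundary, and they traced large-core behavior to an attracting zero of the normal drift. More recent work has computed the interaction with no-flux walls~\cite{MG16,DeCoster}. To our knowledge, no bound on the reflection law is known beyond the exponential model.

The aim of this paper is to obtain the reflection law analytically for general boundary interactions. The main result, Theorem~\ref{th:main}, bounds its slope for small and large cores alike, without assuming any parameter to be small. We then treat forcing amplitude, binding, the recovery of the interaction from measured angles, and multiple reflections. All theorems concern the equations of motion of the core. We take their asymptotic derivation from the reaction-diffusion system as given, and we report no simulations.

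\section{Model and Methods}

Let $x$ be the distance of the core from a straight boundary and $\phi$ the direction of forced drift. After rescaling time, Eqs.~(5), (7) and (8) of Ref.~\onlinecite{LBB14} become
\begin{equation}
\dot x=f(x)+\eta\cos\phi,\qquad \dot\phi=-g(x).
\label{eq:model}
\end{equation}
Here $f=S_X$ is the normal drift caused by the boundary, $g=-S_\Phi$ is the turning rate, and $\eta>0$ is proportional to the forcing amplitude. Motion along the boundary does not feed back on these equations. They were derived for a weak step in excitability, and the same form is used for a distant no-flux wall~\cite{BH95}. We assume that $f,g$ are $C^1$ and that $f,f',g$ decay exponentially as $x\to\infty$. Put $G(x)=\int_x^\infty g$.

We use the sign convention of Refs.~\onlinecite{LB13,LBB14}. A spiral arrives from $x=\infty$ with $\phi=\pi-\thi$, where $|\thi|<\pi/2$. It is \emph{reflected} if it returns to $x=\infty$ with $\phi\to\thr$ modulo $2\pi$, where $|\thr|<\pi/2$. We then write $\thr=\Theta(\thi)$. It is \emph{bound} if $x$ stays bounded as $t\to\infty$.

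We first control the passage through the tail $x\ge L$. Let
\[
\gamma\ge\eta^{-1}\sup_{x\ge L}|f|,\qquad N\ge\eta^{-1}\int_L^\infty|g|\,dx .
\]

\begin{lemma}\label{le:tail}
Prescribe $\phi$ at either end of $[L,\infty]$, with $|\cos\phi|\ge\gamma+c$ and $c>\sqrt{2N}$, and let $c_1=\sqrt{c^2-2N}$. There is a unique orbit with this value, and it crosses the tail monotonically. At the other end $|\cos\phi|\ge\gamma+c_1$, and $\phi$ has changed by at most $c-c_1$. The derivative of the end-to-end map lies between $c_1/c$ and $c/c_1$.
\end{lemma}

\begin{proof}
We have $d\phi/dx=-g/(f+\eta\cos\phi)$. Let $D=|\cos\phi|-\gamma$. While $D>0$, the right side and its $\phi$-derivative are bounded by $|g|/(\eta D)$ and $|g|/(\eta D^2)$. As $g$ is integrable, the initial value problem is well posed from either end. Let $n\le N$ be the integral of $|g|/\eta$ from the starting end. Then $|dD|\le|d\phi|\le dn/D$, so $D^2\ge c^2-2n$. Integrating $dn/D$ and $dn/D^2$ gives the remaining claims.
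\end{proof}

\begin{lemma}\label{le:slope}
The reflected incident angles form an open set. On this set $\Theta$ is $C^1$ and
\begin{equation}
\Theta'(\thi)=\frac{\cos\thi}{\cos\thr}\exp\int_{-\infty}^{\infty}f'(x(t))\,dt>0 .
\label{eq:slope}
\end{equation}
\end{lemma}

\begin{proof}
For large $L$, $\Theta$ is composed of two tail passages and the transition map between two transversal crossings of $x=L$. The divergence of \eqref{eq:model} is $f'$. By Liouville's formula, the transition map multiplies the flux $\dot x\,d\phi$ by $\exp\int f'dt$. Let $L\to\infty$, so that the derivatives of the tail passages tend to one.
\end{proof}

Much of our analysis concerns boundaries that turn the spiral one way, as in the cases computed in Ref.~\onlinecite{LBB14}:

\smallskip\noindent
\textbf{(A)} For some $x_1$ we have $f(x_1)\ge\eta$ and $g>0$ on $[x_1,\infty)$. The ratio $f'/g$ has a finite limit at infinity.
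\smallskip

The condition $f(x_1)\ge\eta$ prevents the spiral from passing $x_1$. Small sign changes far from the boundary can be allowed for as follows.

\begin{lemma}\label{le:change}
Let two boundaries agree for $x\le L$, and let $\gamma,N$ bound both tails. Suppose the first has a reflected orbit that crosses $x=L$ exactly twice, with $\cos\thi,\cos\thr\ge\gamma+c$ and $c>2\sqrt N$. Then the inner arc of this orbit extends to a reflected orbit of the second. Each of the two angles changes by at most $4N/c$, and the slope $\Theta'$ changes by a factor between $1-4N/c^2$ and its reciprocal.
\end{lemma}

\begin{proof}
At each end of the orbit, apply Lemma~\ref{le:tail} from $\infty$ to $L$ in the first system, and then from $L$ to $\infty$ in the second. This replaces $c$ by $\sqrt{c^2-4N}$. Add the changes of angle and multiply the derivatives.
\end{proof}

Under (A), set $u=G(x)$, $\sigma=\pi/2-\phi$ and $F(u)=f(x)$. The \emph{profile} $F$ is $C^1$ on $[0,U]$, where $U=G(x_1)$, and
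\[
F(0)=0,\qquad F'=-f'/g .
\]
Since $\dot\sigma=g>0$, we may use $\sigma$ as time. With primes on $u$ denoting $d/d\sigma$, a reflection is a positive solution of
\begin{equation}
u'=-\eta\sin\sigma-F(u),\qquad u(-\alpha)=u(\beta)=0,
\label{eq:scalar}
\end{equation}
where $\alpha=\pi/2-\thi$ and $\beta=\pi/2-\thr$. The constant $U$ is a supersolution, so $u\le U$.

The solution cannot return to zero while $\sigma\le0$ or $\pi<\sigma<2\pi$. If it is still positive at $\sigma=\pi$, then $u(2\pi-\alpha)>0$. Hence $u(\sigma+2\pi)>u(\sigma)$ from then on, and the spiral is bound. Every reflection therefore has $0<\beta<\pi$.

Let $E(\sigma)=\exp\int_{-\alpha}^\sigma F'(u)\,d\sigma$. Equations \eqref{eq:slope} and \eqref{eq:scalar} give
\begin{equation}
\Theta'=\frac{\sin\alpha}{E(\beta)\sin\beta},\qquad (u'E)'=-\eta E\cos\sigma .
\label{eq:E}
\end{equation}
The product $u'E$ starts positive, ends negative, and decreases exactly where $|\sigma|<\pi/2$. So a reflected orbit has a single critical point. It is a nondegenerate maximum, at some $\sigma_t\in(-\pi/2,\pi/2)$.

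The Biktashev-Holden model is the linear case $F=pu$. Integrating \eqref{eq:scalar} gives its law $\Theta_p$ in our notation:
\begin{equation}
\sin\thr-p\cos\thr=e^{-p(\pi-\thi-\thr)}(\sin\thi+p\cos\thi).
\label{eq:BH}
\end{equation}
For $p\ge0$ every incident angle is reflected.

\section{Results}

We consider boundaries with a repelling inner layer, which may be surrounded by an attracting layer of any shape:

\smallskip\noindent
\textbf{(P)} Condition (A) holds. For some $p>0$ and $u_0\in[0,U)$ we have $F\le0$ on $[0,u_0]$, $F(u_0)=0$, and $F'\ge p$ on $[u_0,U]$.
\smallskip

Thus $p$ is a lower bound for $S_X'/S_\Phi$ in the repelling layer. Let $d=\max_{[0,u_0]}(-F)$ be the strongest attraction. The small-core interaction described in Ref.~\onlinecite{LBB14} is repelling, which corresponds to $u_0=d=0$. The large-core interaction has an attracting zero, which corresponds to $u_0>0$. Define
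\begin{equation}
\begin{split}
\Lambda_p(\alpha)&=\Big[p\int_0^\alpha e^{p(\alpha-r)}\sin r\,dr\Big]^{-1}\\
&=\frac{1+p^2}{p\,(e^{p\alpha}-p\sin\alpha-\cos\alpha)} .
\end{split}
\label{eq:Lambda}
\end{equation}

\begin{theorem}\label{th:main}
Assume (P). Let $\thi$ be reflected, with $\sin\thi+u_0/\eta<1$, and put $\alpha_1=\arccos(\sin\thi+u_0/\eta)$. If $\thr\ge0$, then
\begin{equation}
0<\Theta'(\thi)\le\Lambda_p(\alpha_1).
\label{eq:main}
\end{equation}
If $\thr<0$ and $\eta\cos\thr>d$, the same holds with the right side multiplied by $(\eta-d)/(\eta\cos\thr-d)$.
\end{theorem}

\begin{proof}
We follow $u'E$ through the three stages of the reflection.

\emph{Approach.} While $u\le u_0$ and $\sigma<0$, we have $u'\ge\eta|\sin\sigma|$, so $u\ge\eta(\cos\sigma-\cos\alpha)$. Hence $u$ first reaches $u_0$ at some $\sigma_1\le-\alpha_1$. On $[-\alpha,\sigma_1]$ put $Z=u'E/(\eta|\sin\sigma|)$, so that $Z(-\alpha)=1$ and $Z(\sigma_1)=E(\sigma_1)$.

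Where $\sigma\le-\pi/2$, the product $u'E$ increases from $\eta\sin\alpha$, so $Z\ge\sin\alpha$. Where $\sigma\ge-\pi/2$, \eqref{eq:E} gives
\[
Z'=-\frac{EF\cos\sigma}{\eta\sin^2\sigma}\ge0 .
\]
Therefore $E(\sigma_1)\ge\sin\alpha$.

\emph{Contact.} On $[\sigma_1,0]$ the orbit stays in $u\ge u_0$, because $u'=\eta|\sin\sigma|$ at $u=u_0$. Hence $F'\ge p$ and $E\ge e^{p(\sigma+\alpha_1)}\sin\alpha$ there. Moreover,
\[
\frac{d}{d\sigma}(FE)=F'E\,(u'+F)=\eta|\sin\sigma|F'E,
\]
and $F=0$ at $\sigma_1$. Since $-u'=F$ at $\sigma=0$, integration over $[\sigma_1,0]\supset[-\alpha_1,0]$ gives
\begin{equation}
-u'(0)E(0)\ge\eta\sin\alpha/\Lambda_p(\alpha_1).
\label{eq:contact}
\end{equation}

\emph{Departure.} The quantity $-u'E$ increases on $[0,\pi/2]$, and it equals $\eta E(\beta)\sin\beta$ at $\beta$. If $\beta\le\pi/2$, then \eqref{eq:E} and \eqref{eq:contact} give \eqref{eq:main}. If $\beta>\pi/2$, then on $[\pi/2,\beta]$ we have $-u'\ge\eta\sin\sigma-d>0$ and $\cos\sigma\le0$. Thus
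\[
\frac{d}{d\sigma}\ln(-u'E)=\frac{\eta\cos\sigma}{-u'}\ge\frac{\eta\cos\sigma}{\eta\sin\sigma-d}.
\]
Integrating over $[\pi/2,\beta]$ gives the stated factor.
\end{proof}

For large $p$ the bound is asymptotic to $pe^{-p\alpha_1}$. When $\thr\ge0$, the attracting layer enters only through the single number $u_0$, however strong or irregular that layer may be.

The bound is essentially optimal. For $F=pu$, fixed $\thi$ and $p\to\infty$, \eqref{eq:BH} gives $\beta\sim1/p$. Then \eqref{eq:E} gives $\Theta_p'\sim p\,e^{-p\alpha-1}\sin\alpha$, so
\[
\Lambda_p(\alpha)/\Theta_p'(\thi)\to e/\cos\thi .
\]
Neither the exponent nor the power of $p$ can be improved.

\subsection{Small-core case}

For a purely repelling boundary, $u_0=0$, reflection is contracting at every angle, however small $p$ is.

\begin{theorem}\label{th:small}
Assume (P) with $u_0=0$. Every incident angle is reflected, and
\[
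\Theta\ge\Theta_p,\qquad \Theta(\thi)>\thi,\qquad 0<\Theta'<1 .
\]
\end{theorem}

\begin{proof}
Since $F\ge pu$, the solution lies below that of the linear problem. This proves reflection and $\Theta\ge\Theta_p$.

Each level $u$ below the maximum is crossed at two points $\sigma_-<\sigma_+$, with speeds $v_\pm=|u'(\sigma_\pm)|$. Integrating \eqref{eq:scalar} between them gives
\begin{equation}
\eta(\cos\sigma_+-\cos\sigma_-)=\int_{\sigma_-}^{\sigma_+}F\,d\sigma>0 .
\label{eq:cos}
\end{equation}
At $u=0$ this says that $\beta<\alpha$, that is, $\thr>\thi$.

Now let $\chi(u)=v_-E(\sigma_-)/[v_+E(\sigma_+)]$. Then $\chi(0)=\Theta'$, and $\chi\to1$ at the maximum. By \eqref{eq:E},
\begin{equation}
\frac{d\ln\chi}{du}=\eta\Big(\frac{\cos\sigma_+}{v_+^2}-\frac{\cos\sigma_-}{v_-^2}\Big).
\label{eq:chi}
\end{equation}
Suppose $\chi\ge1$ at some level. As $E$ increases, $v_->v_+$, and so $-\sin\sigma_->\sin\sigma_+$ by \eqref{eq:scalar}. This forces $\cos\sigma_+\ge0$, since otherwise $\sigma_+>\pi/2$ and \eqref{eq:cos} would give $|\sin\sigma_-|<\sin\sigma_+$. Together with \eqref{eq:cos} and $v_->v_+$, it follows that \eqref{eq:chi} is positive.

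If $\chi(0)\ge1$, then $\chi$ would therefore increase strictly all the way to the maximum. This contradicts $\chi\to1$.
\end{proof}

If $p\ge1$, then $\Theta_p>0$. Indeed, for $\thr\le0$ the left side of \eqref{eq:BH} is at most $-1$, while the right side exceeds $-1$. So \eqref{eq:main} applies at all angles, with $\alpha_1=\alpha$. The integral in \eqref{eq:Lambda} shows that $e^{p\alpha}\Lambda_p(\alpha)$ decreases in $\alpha$. Integrating \eqref{eq:main} then bounds the total variation of the plateau:
\begin{equation}
0<\Theta(\thi)-\Theta(\theta)\le\frac1p\,\Lambda_p\Big(\frac\pi2-\thi\Big)
\quad\text{for all }\theta<\thi .
\label{eq:spread}
\end{equation}

As an illustration take $p=3.5$, for which the plateau of \eqref{eq:BH} is near the $74^\circ$ reported in Ref.~\onlinecite{LB13}. For every profile with $F'\ge3.5$, the reflected angle varies by less than $0.26^\circ$ over the whole range $-90^\circ<\thi\le0$.

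\subsection{Large-core case}

An attracting layer moves the plateau away from $90^\circ$ by an amount that we can bound from both sides.

\begin{theorem}\label{th:large}
Assume (P), $d<\eta$ and $\sin\thi+u_0/\eta<1$. Put $\sigma_d=\arcsin(d/\eta)$. Suppose that $\bar\beta\in(\sigma_d,\pi)$ satisfies
\[
\int_{\sigma_d}^{\bar\beta}\Big(\sin r-\frac d\eta\Big)dr\ \ge\ \frac{u_0}\eta+\frac{1+e^{-p\pi}}{1+p^2}.
\]
Then $\thi$ is reflected, and
\begin{equation}
\pi/2-\bar\beta\le\thr\le\arccos(d/\eta).
\label{eq:location}
\end{equation}
\end{theorem}

\begin{proof}
Where $u\ge u_0$ we have $u'\le-\eta\sin\sigma-p(u-u_0)$. Comparison with the linear solution that starts at $\sigma=-\pi$ gives
\[
u(0)\le\bar u:=u_0+\eta\,\frac{1+e^{-p\pi}}{1+p^2}.
\]
For $0\le\sigma\le\pi$ we have $u'\le0$ wherever $u\ge u_0$, so $u$ stays below $\bar u$. Also $u'\le d-\eta\sin\sigma$ everywhere. Integrating from $\sigma_d$ shows that $u$ vanishes no later than $\bar\beta$.

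Conversely, the orbit reaches $u_0$, as in the proof of Theorem~\ref{th:main}. It must then descend through a level where $F=-d$. There $u'=d-\eta\sin\sigma\le0$, so $\beta\ge\sigma_d$.
\end{proof}

Theorems~\ref{th:main} and \ref{th:large} make the slow-turning mechanism of Ref.~\onlinecite{LBB14} quantitative. Replace $g$ by $\zeta g$ with $\zeta\to0$, so that $p$ becomes $p/\zeta$ and $u_0$ becomes $\zeta u_0$. For fixed $\thi$ and $0<d<\eta$,
\[
\thr=\arccos(d/\eta)+O(\zeta^{1/2}),\qquad
\Theta'=O(\zeta^{-1}e^{-p\alpha/\zeta}).
\]
The spiral leaves once the normal component of the forced drift overcomes the strongest attraction. This angle rises with forcing amplitude, as was observed for large cores~\cite{LB13}.

The direction of the amplitude dependence can be decided without taking a limit. Let $Q(u)=F(u)/u$, which is the ratio $f/G$.

\begin{theorem}\label{th:amp}
Let (A) hold at two amplitudes $\eta_1<\eta_2$, and let $\thi$ be reflected at both. If $Q$ is strictly increasing, then $\thr$ is larger at $\eta_2$. If $Q$ is strictly decreasing, then $\thr$ is smaller at $\eta_2$.
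\end{theorem}

\begin{proof}
The function $v=u/\eta$ solves $v'=-\sin\sigma-vQ(\eta v)$ with $v(-\alpha)=0$. If $Q$ increases, the solution for $\eta_2$ is a strict subsolution of the equation for $\eta_1$ while it is positive. It therefore vanishes first. If $Q$ decreases, it is a strict supersolution and vanishes last.
\end{proof}

Convex profiles thus give the trend reported for large cores in Ref.~\onlinecite{LB13}. Concave profiles give the trend reported for small cores.

\subsection{Glancing and binding}

Interactions computed from response functions can alternate in sign with distance~\cite{BBB10,MG16}. Lemma~\ref{le:change} shows that a weak oscillating tail is harmless at moderate angles. We now show that it changes the outcome near grazing incidence.

We drop (A) and assume instead that, as $x\to\infty$,
\begin{equation}
\begin{split}
f&=x^\nu e^{-\kappa x}\,[\operatorname{Re}(ae^{ikx})+o(1)],\\
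g&=x^\nu e^{-\kappa x}\,[\operatorname{Re}(be^{ikx})+o(1)].
\end{split}
\label{eq:osc}
\end{equation}
Here $\kappa,k>0$, $\nu$ is real and $b\ne0$. We assume the same relations for $f'$ and $g'$, with $a$ and $b$ multiplied by $ik-\kappa$.

Write $a/b=\lambda+\mu/(\kappa-ik)$ with $\lambda,\mu$ real, so that $f\approx\lambda g+\mu G$. We make the generic assumption $\lambda\ne0$ and put $s=\operatorname{sgn}\lambda$. Let $x_n\to\infty$ be the successive local maxima of $sG$, with heights $\delta_n$. Then $\delta_{n+1}/\delta_n\to e^{-2\pi\kappa/k}$. Finally, let $\psi=\pi/2-s\thi$ be the angle from grazing, and define $\varepsilon$ and $h$ by
\begin{equation}
\varepsilon^2=\delta_n/\eta,\qquad 1-\cos\psi=\varepsilon^2(1+\varepsilon h).
\label{eq:h}
\end{equation}

\begin{theorem}\label{th:bind}
There are constants $M_0$ and $M>0$ with the following property. Let $h$ lie in a compact set $K$ that contains neither $M_0$ nor $M_0+M$. Let $n$ be large and $\varepsilon$ small, depending on $K$. If $M_0<h<M_0+M$, the spiral is bound. Otherwise it is reflected, with $\thr=\thi+O(\psi^2)$.
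\end{theorem}

\begin{proof}
We use an energy balance of Melnikov type~\cite{GH}. Put $x=x_n+\xi$, $\phi=s(\pi/2+\varepsilon w)$ and $\tau=\eta\varepsilon t$. With $f_n(\xi)=f(x)/\delta_n$ and $V_n(\xi)=sG(x)/\delta_n$, \eqref{eq:model} becomes
\[
\xi_\tau=\varepsilon f_n-\varepsilon^{-1}\sin\varepsilon w,\qquad w_\tau=V_n' .
\]
The energy $H=\varepsilon^{-2}(1-\cos\varepsilon w)+V_n$ starts at $1+\varepsilon h$ and obeys
\begin{equation}
dH=\varepsilon f_n\,dw .
\label{eq:dH}
\end{equation}

It suffices to argue along any sequence with $n\to\infty$, $\varepsilon\to0$ and $h\in K$. By \eqref{eq:osc},
\begin{align*}
V_n&\to V=e^{-\kappa\xi}\big(\cos k\xi+(\kappa/k)\sin k\xi\big),\\
f_n&\to f_\infty=s\mu V-|\lambda|V',
\end{align*}
locally in $C^2$ and $C^1$ respectively. Also $f_n,V_n,V_n'$ are uniformly $O(e^{-\kappa\xi/2})$ for $\xi\ge0$.

The limiting flow conserves $w^2/2+V$ and has a saddle at the origin. We have $V<1$ for $\xi>0$, and $V(-2\pi/k)>1$. So the separatrices are an incoming branch from $\xi=\infty$, a homoclinic loop in $\xi<0$, and an outgoing branch. Let $M_0$ and $M$ be the integrals of $-f_\infty\,dw$ along the incoming branch and the loop. On the loop $\oint V\,dw=\oint(1-w^2/2)\,dw=0$, and therefore
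\[
M=|\lambda|\oint V'^2\,d\tau>0 .
\]

\emph{Outside the strip $|\xi|\le\rho$.} Fix a small $\rho>0$. An orbit with $H=1+O(\varepsilon)$ converges to the separatrices outside the strip. On the loop this is continuous dependence over a bounded time. For $\xi\ge\rho$ it holds because $|\xi_\tau|$ is bounded below, so that $\varepsilon^{-1}dH/d\xi=f_nV_n'/\xi_\tau$ has an integrable majorant. The energy lost is therefore $\varepsilon[M_0+O(\rho)+o(1)]$ on the way in and $\varepsilon[M+O(\rho)+o(1)]$ on each circuit of the loop. On the way out the energy changes by $O(\varepsilon)$.

\emph{Inside the strip.} Here $V_n'$ has the sign of $-\xi$. At a turning point, $\xi_{\tau\tau}=-V_n'\cos\varepsilon w$ has the sign of $\xi$. So after crossing $\xi=0$ or turning, the orbit moves monotonically out of the strip. During one visit, $w$ therefore has at most two monotone pieces, and $|w|=O(\rho)$ as long as $H=1+o(1)$. By \eqref{eq:dH}, a visit changes $H$ by at most $C\rho\varepsilon$, with $C$ independent of $\rho$.

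Crossing $\xi=0$ requires $H\ge1$. Turning requires $w=O(\varepsilon)$, and hence $H\le1+O(\varepsilon^2)$. An orbit that does neither tends to the equilibrium at $\xi=0$, where $H=1+O(\varepsilon^2)$. Thus an orbit entering with $H-1\ge2C\rho\varepsilon$ passes through the strip. One entering with $H-1\le-2C\rho\varepsilon$ is turned back.

\emph{Outcome.} Take $\rho$ small compared with $M$ and with the distance from $K$ to $\{M_0,M_0+M\}$. If $h<M_0$, the orbit is turned back at once. If $h>M_0+M$, it passes in, goes round the loop and passes out. In both cases it escapes with $H=1+O(\varepsilon)$, which gives $\thr=\thi+O(\psi^2)$.

If $M_0<h<M_0+M$, the orbit passes in, goes round the loop and is turned back. It then crosses the line through the minimum of $V_n$ in the loop for a second time with $w>0$. Its energy is lower than at the first such crossing, so $w$ is smaller. The arc between these crossings and the segment joining them form a Jordan curve. The flow crosses the segment into the interior, so the orbit remains there for all time.
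\end{proof}

At any fixed amplitude, $\varepsilon\to0$ as $n\to\infty$. There are therefore infinitely many binding windows, with glancing reflections on both sides of each. By \eqref{eq:h}, their positions and widths satisfy
\[
\psi_n\sim\sqrt{\frac{2\delta_n}{\eta}},\qquad
\frac{\psi_{n+1}}{\psi_n}\to e^{-\pi\kappa/k},\qquad
\Delta\psi_n\sim\frac{M\psi_n^2}{2\sqrt2}.
\]

We may instead fix a small $\psi$, solve the second equation in \eqref{eq:h} for $\varepsilon$, and take $\eta=\delta_n/\varepsilon^2$. The choices $h=M_0+M/2$ and $h=M_0-1$ give two sequences $\eta\to0$. The spiral is bound along one and reflected along the other. With oscillating tails, the outcome at such an angle has no weak-forcing limit.

\section{Discussion}

\subsection{Biktashev-Holden theory}

Under (A) with $F'(0)\ge0$, the equation for $v=u/\eta$ tends to the linear one as $\eta\to0$. So $\Theta\to\Theta_{F'(0)}$, and the Biktashev-Holden law is the exact weak-forcing limit. Theorem~\ref{th:bind} shows that this can fail when the tails oscillate. At finite amplitude, the departure from \eqref{eq:BH} contains complete information about the profile.

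\begin{theorem}\label{th:inverse}
Let two boundaries satisfy (A) at the same amplitude, with $C^2$ profiles $F_1$ and $F_2$. Suppose both reflect every $\thi\ge\theta_0$, with the same reflected angles. Then $F_1=F_2$ on $[0,m_0]$, where $m_0$ is the largest value of $u$ reached at incidence $\theta_0$.
\end{theorem}

The proof is in the Appendix. It uses Abel inversion, as in classical inverse scattering~\cite{KKS}, although no conserved energy is available here. The reflection law depends on $f$ and $g$ only through $F$, so nothing more can be recovered from the angles.

This has two consequences. First, if $F(m_0)\ge0$, one curve determines the curves for $\thi\ge\theta_0$ at all smaller amplitudes. Indeed, a more weakly forced orbit lies below the original one for $\sigma\le0$, and it cannot rise through $m_0$ for $0\le\sigma\le\pi$.

Second, \eqref{eq:BH} is the only law in this class that is independent of amplitude. Suppose the curves at $\eta_1<\eta_2$ coincide. Applying the theorem to the profiles $F(\eta_jv)/\eta_j$ at unit amplitude gives $Q(u)=Q(\eta_1u/\eta_2)$ on the range explored. Iterating gives $Q\equiv F'(0)$, so $F$ is linear there.

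\subsection{Multiple reflections}

Consider a unit square, and idealize each reflection as occurring at a point. As in Refs.~\onlinecite{LB13,Prati}, impacts on consecutive sides obey
\begin{equation}
\thi^{n+1}=\tfrac\pi2-\Theta(\thi^n),\qquad \ell^{n+1}=(1-\ell^n)\cot\thr^n ,
\label{eq:square}
\end{equation}
where $\ell^n$ is the position along the side. Reference~\onlinecite{LB13} gave necessary conditions for a stable square orbit and checked them against measured angles. Billiards with an exactly constant outgoing angle are treated in Ref.~\onlinecite{Spagnolie}. Here stability follows from the equations of motion.

\begin{corollary}
Assume (P) with $u_0=0$. Then \eqref{eq:square} has a unique square orbit, and it is asymptotically stable. If $p\ge1$, it attracts every trajectory that misses the corners.
\end{corollary}

\begin{proof}
The function $\theta+\Theta(\theta)$ increases, and $\theta<\Theta(\theta)<\pi/2$. So it equals $\pi/2$ at a unique angle $\thi^*\in(0,\pi/4)$, and $\thr^*>\pi/4$. The multipliers of \eqref{eq:square} are $-\Theta'(\thi^*)$ and $-\cot\thr^*$. Both lie in $(-1,0)$.

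Let $p\ge1$. Then $\Theta>0$, and \eqref{eq:BH} shows that $\Theta\ge\Theta_p>\pi/4$ whenever $\thi>-\pi/4$. After the first reflection, the path meets either the next side, with $\thi>0$, or the opposite side, with $\thi=-\thr>-\pi/4$. From then on $\thr>\pi/4$, so consecutive sides are struck.

The angle map sends $[0,\pi/4]$ into itself and is a contraction there, by Theorem~\ref{th:small}. The angles therefore converge. Since $\cot\thr^*<1$, the positions converge to $1/(1+\tan\thr^*)$.
\end{proof}

Within this description, the unstable square seen for large cores~\cite{LB13} cannot come from a boundary of the type in Theorem~\ref{th:small}, however weakly it repels.

\subsection{Concluding remarks}

We have proved that the reflection plateau is a property of a broad class of boundary interactions. Its slope is at most of order $pe^{-p\alpha_1}$, where $p$ compares the growth of repulsion with the turning rate. The ratio $f/G$ governs its dependence on amplitude, and oscillating tails produce glancing and binding. All of these quantities are defined directly from the response-function curves.

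Some questions remain. We have not evaluated $p$, $u_0$ or $\lambda$ for a particular medium, and we have not justified \eqref{eq:model} rigorously from the reaction-diffusion system. The binding in Theorem~\ref{th:bind} is a far-field effect, and it need not be the mechanism seen close to the wall in Ref.~\onlinecite{LB13}. Finally, Lemma~\ref{le:slope} shows that no choice of $f$ and $g$ produces a non-monotone reflection curve. The undulations seen in simulations must therefore come from effects beyond the first-order theory.

\section*{Appendix: Proof of Theorem~\ref{th:inverse}}

Extend $F_1$ and $F_2$ to $C^2$ functions on the line, and put $D=F_1-F_2$. Let $u_1,u_2$ be the two solutions of \eqref{eq:scalar} with the same $\alpha$, and hence the same $\beta$. Let $E_1,E_2$ be the corresponding factors in \eqref{eq:E}, and let $\sigma_t$ be the point where $u_2$ attains its maximum $m$.

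The difference $y=u_1-u_2$ solves $y'=-qy-D(u_2)$, where $q=\int_0^1F_1'(u_2+ry)\,dr$. It vanishes at both ends, so
\begin{equation}
\int_{-\alpha}^{\beta}D(u_2)\,W\,d\sigma=0,\qquad W=\exp\int_{\sigma_t}^\sigma q .
\label{eq:orth}
\end{equation}

\emph{Regularity of the kernel.} We have $\partial u_j/\partial\alpha=\eta\sin\alpha/E_j(\sigma)$, and so $dm/d\alpha=\eta\sin\alpha/E_2(\sigma_t)>0$. Hence we may label the orbits by $m\in(0,m_0]$, taking $m_0$ from the second boundary. The derivatives $\partial u_j/\partial m=E_2(\sigma_t)/E_j(\sigma)$ are bounded. Also $\sigma_t=-\arcsin(F_2(m)/\eta)$ is $C^2$ on $[0,m_0]$. It follows that $W$ has bounded derivatives in $m$ and $\sigma$.

With $\tau=\sigma-\sigma_t$, Taylor's formula gives
\[
m-u_2=\tau^2R,\qquad -u_2'=\tau R_1,
\]
where $R$ and $R_1$ are weighted integrals of $-u_2''=\eta\cos\sigma+F_2'(u_2)u_2'$. Both are $C^1$ in $(m,\tau)$. Both are positive on the compact set swept out by the orbits, including $m=0$, because each orbit has a single nondegenerate maximum.

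The variable $z=\tau\sqrt R$ therefore maps this set by a $C^1$ diffeomorphism onto the convex set $\{z^2\le m\le m_0\}$. Moreover, $d\sigma/dz=2\sqrt R/R_1$ is $C^1$ there. So $J(m,z)=W\,d\sigma/dz$ is Lipschitz and bounded below by a positive constant.

\emph{Inversion.} Substituting $u=m-z^2$ in \eqref{eq:orth} gives
\[
\int_0^m\frac{D(u)\,\mathcal K(m,u)}{\sqrt{m-u}}\,du=0,
\]
where $\mathcal K(m,u)$ is the average of the two values $J(m,\pm\sqrt{m-u})$. Thus $|\partial_m\mathcal K|\le C(m-u)^{-1/2}$.

Multiply by $(Y-m)^{-1/2}$ and integrate over $0<m<Y$. This yields $\int_0^YD(u)\,\mathcal N(Y,u)\,du=0$, with
\[
\mathcal N(Y,u)=\int_0^1\frac{\mathcal K(u+r(Y-u),u)}{\sqrt{r(1-r)}}\,dr .
\]
Here $\mathcal N(Y,Y)=\pi J(Y,0)$ and $|\partial_Y\mathcal N|\le2C(Y-u)^{-1/2}$. Differentiating in $Y$, we obtain
\[
|D(Y)|\le C_1\int_0^Y\frac{|D(u)|}{\sqrt{Y-u}}\,du .
\]

If $D=0$ on $[0,Y_0]$, this inequality forces $D=0$ on $[Y_0,Y_0+\Delta]\cap[0,m_0]$ whenever $2C_1\sqrt\Delta<1$. Starting from $Y_0=0$, finitely many steps give $D=0$ on $[0,m_0]$. The orbits of the two boundaries then coincide, so $m_0$ is the same for both. \hfill$\square$

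\end{document}
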